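\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{\textbf{Optimal Dimension-Free Gradient Estimates for Nonlinear Diffusion Semigroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best dimension-free gradient estimate for the semigroups of non-degenerate SDEs driven by $G$-Brownian motion. For Lipschitz coefficients we compute the extremal modulus of continuity exactly, at every time and every distance. For rougher coefficients the linear and the fully nonlinear theories separate. Linear and semi-linear equations satisfy a dimension-free estimate whenever the diffusion coefficient is uniformly continuous in the Hilbert--Schmidt norm, with no Dini condition. Under volatility uncertainty, such an estimate holds if and only if the modulus of continuity is square-Dini.
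\end{abstract}

\textbf{MSC-classification}: 35K55, 35B45, 60H10, 60J60

\section{Introduction}

A non-degenerate parabolic equation turns a bounded initial value into a Lipschitz function. Couplings give bounds on the Lipschitz constant that do not involve the dimension. Using the coupling by change of measure of Wang \cite{Wang}, Song \cite{Song} proved such bounds for semi-linear equations and for the semigroup $u(T,x)=\mathbb E[\varphi(X^x_T)]$ of the equation $dX=\sigma(X)dB+b(X)dt$, where $B$ is a $G$-Brownian motion. In the notation recalled below, the second estimate \cite[Theorem 4.1]{Song} is
\begin{equation}\label{song}
|u(T,x)-u(T,y)|\le \frac{2\Lambda_\sigma^2}{\lambda_\sigma^3\lambda_\Gamma}\,
\frac{\|\varphi\|_\infty\,|x-y|}{\sqrt{(1-e^{-LT})/L}},\qquad L=2L_b+\Lambda_\Gamma^2L_\sigma^2 .
\end{equation}
Yang \cite{Yang} later obtained Harnack inequalities for such equations by the same coupling, again for Lipschitz coefficients.

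Coupling by reflection \cite{LR,CL} reaches rougher coefficients. Priola and Wang \cite{PW} proved dimension-free estimates for linear equations under an integral condition. If $b$ is Lipschitz and $\sigma$ has modulus of continuity $\omega$, their condition amounts to
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty .
\end{equation}
Porretta and Priola \cite{PoP} extended this to Bellman--Isaacs equations and to nonlinear first order terms, using the method of Ishii and Lions \cite{IL}. To our knowledge, \eqref{dini} is the weakest condition on $\omega$ under which a dimension-free estimate has been proved. For linear equations with bounded coefficients, uniform continuity is enough if the constant may depend on the dimension \cite{St}. Two questions remain: what is the best bound in \eqref{song}, and is \eqref{dini} the price of being dimension-free?

We answer both. In Section 3 we show that linear and semi-linear equations do not need \eqref{dini}: every modulus $\omega$ gives a dimension-free estimate, with a leading constant as close as we like to that of the heat equation. In Section 4 we show that the constant $2\Lambda_\sigma^2/(\lambda_\sigma^3\lambda_\Gamma)$ in \eqref{song} can be replaced by $\sqrt{2/\pi}/(\lambda_\sigma\lambda_\Gamma)$, and that the resulting bound is exact for each $T$, including its dependence on $L_\sigma$. We also show that \eqref{dini} becomes necessary as soon as the volatility is uncertain. The main results are Theorems \ref{main1} and \ref{main2}.

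\section{Definitions and Notations}

Let $\mathbb S_d$ be the space of symmetric $d\times d$ matrices. For a matrix, $|A|$ is the Hilbert--Schmidt norm; this is the norm used in the computations of \cite{Song,PW,PoP}. We write $\Lip(f)$ for the Lipschitz constant of $f$, $\osc\varphi=\sup\varphi-\inf\varphi$, $\Phi$ for the standard normal distribution function, and
\[
\tau_L(t)=\frac{1-e^{-Lt}}{L}\quad(L>0),\qquad \tau_0(t)=t .
\]
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies $\omega(ar)\le a\omega(r)$ for $a\ge1$. Throughout, $W$ is a standard Brownian motion and $\varphi\in C_b(\R^d)$.

Let $\Gamma\subset\mathbb S_d$ be a compact convex set of non-negative matrices, and put $G(A)=\frac12\sup_{\gamma\in\Gamma}\tr(A\gamma)$. Let $B$ be a $G$-Brownian motion under the $G$-expectation $\mathbb E$. For Lipschitz $\sigma:\R^d\to\mathbb S_d$ and $b:\R^d\to\R^d$, let $X^x$ solve $dX=\sigma(X)dB+b(X)dt$ with $X_0=x$, and set $u(t,x)=\mathbb E[\varphi(X^x_t)]$. We use two standard facts \cite{DHP,Peng}. First,
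\begin{equation}\label{rep}
u(T,x)=\sup_{\gamma}E\varphi(X^{x,\gamma}_T),\qquad
dX^{x,\gamma}_t=\sigma(X^{x,\gamma}_t)\gamma_t^{1/2}dW_t+b(X^{x,\gamma}_t)dt,
\end{equation}
where $\gamma$ runs over the progressively measurable $\Gamma$-valued processes. A supremum of this kind does not change if further independent Brownian motions are added to the filtration, as one sees by conditioning on them. Second, for bounded Lipschitz $\varphi$, the function $u$ is a bounded continuous viscosity solution of
\begin{equation}\label{pde}
\partial_tu=G(\sigma D^2u\,\sigma)+b\cdot Du+g(u,\sigma Du),\qquad u(0,\cdot)=\varphi,
\end{equation}
with $g=0$. The semi-linear equations of Section 3 are the case $\Gamma=\{I\}$ of \eqref{pde}.

All our estimates extend from smooth to bounded continuous $\varphi$ by locally uniform approximation. We use this without further comment.

\section{Gradient Estimates for Semi-linear PDEs}

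Consider the forward-backward system
\begin{align*}
X^x_t&=x+\int_0^t\sigma(X^x_s)dW_s+\int_0^tb(X^x_s)ds,\\
Y^x_t&=\varphi(X^x_T)+\int_t^Tg(Y^x_s,Z^x_s)ds-\int_t^TZ^x_s\cdot dW_s .
\end{align*}
By \cite{PP}, $u(T,x):=Y^x_0$ is a viscosity solution of \eqref{pde} with $\Gamma=\{I\}$.

\medskip
Hypothesis (\textbf{P}).

(i) $\sigma:\R^d\to\mathbb S_d$ and $b:\R^d\to\R^d$ are Lipschitz, $\Lip(b)\le L_b$, and for a modulus $\omega$,
\[
|\sigma(x)-\sigma(y)|\le\omega(|x-y|)\qquad\text{whenever }|x-y|\le1;
\]

(ii) $\lambda_\sigma I\le\sigma(x)\le\Lambda_\sigma I$, where $0<\lambda_\sigma\le\Lambda_\sigma$;

(iii) $|g(y,z)-g(y',z')|\le K_g|y-y'|+L_g|z-z'|$.

\medskip
The Lipschitz continuity of $\sigma$ only serves to define the solutions, and our bounds depend on $\sigma$ only through $\omega$, $\lambda_\sigma$ and $\Lambda_\sigma$. The hypothesis of \cite{Song} is the case $\omega(r)=L_\sigma r$.

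\begin{theorem}\label{main1}
Assume Hypothesis (\textbf{P}), with an arbitrary modulus $\omega$. For every $C>\sqrt{2/\pi}/\lambda_\sigma$ there is $L>0$, depending only on $C,\omega,\lambda_\sigma,\Lambda_\sigma,L_b,K_g,L_g$ and not on $d$, such that for all $T>0$
\begin{equation}\label{est1}
|u(T,x)-u(T,y)|\le C\,\frac{e^{K_gT}\|\varphi\|_\infty}{\sqrt{\tau_L(T)}}\,|x-y| .
\end{equation}
If $\omega(r)=L_\sigma r$, then \eqref{est1} holds with $C=\sqrt{2/\pi}/\lambda_\sigma$ and $L=2L_b+2L_gL_\sigma+L_\sigma^2$.
\end{theorem}

\begin{remark}\rm
The heat equation shows, as $T\to0$, that no $C<\sqrt{2/\pi}/\lambda_\sigma$ is possible. For Lipschitz $\sigma$, \cite[Theorem 3.1]{Song} has a larger $C$, the rate $K_g+4L_g^2$ in place of $K_g$, the term $4L_\sigma^2$ in place of $L_\sigma^2$, and a further term involving $g(0,0)$. For $g=0$ our value of $L$ is optimal by Theorem \ref{main2}. We do not claim that the term $2L_gL_\sigma$ is optimal.
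\end{remark}

\begin{corollary}
Let $\sigma$ and $b$ satisfy (i) and (ii), except that $\sigma$ need not be Lipschitz. Then $u(T,x)=E\varphi(X^x_T)$, with $X^x$ the unique weak solution, satisfies \eqref{est1} with $K_g=0$.
\end{corollary}

\begin{proof}
Mollifying $\sigma$ gives Lipschitz coefficients with the same $\omega,\lambda_\sigma,\Lambda_\sigma$. The corresponding diffusions converge in law to $X^x$ by \cite[Chapters 10 and 11]{SV}. Apply Theorem \ref{main1} with $g=0$.
\end{proof}

\subsection{The Coupling}

This subsection also serves Section 4, so we treat a general $\Gamma$ with $\lambda_\Gamma^2I\le\gamma\le\Lambda_\Gamma^2I$ for all $\gamma\in\Gamma$, where $\lambda_\Gamma>0$. The doubling of variables is that of \cite{IL,PoP}, and the comparison with a one-dimensional solution is in the spirit of \cite{AC}. To lose nothing in the constants, we couple the transversal noises synchronously and reflect only a part of the radial noise that is independent of them.

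\begin{lemma}\label{coupling}
Let $|e|=1$, $\Pi=I-e\otimes e$ and $\mu,\mu'\ge0$. Let $A,A'$ be $d\times d$ matrices, and let $a,a'\in\mathbb S_d$ satisfy
\[
a\ge\mu^2e\otimes e,\quad a'\ge\mu'^2e\otimes e,\quad \Pi a\Pi=\Pi AA^*\Pi,\quad \Pi a'\Pi=\Pi A'A'^*\Pi .
\]
Then there are centred random vectors $\xi,\zeta$ with covariances $a,a'$ such that
\[
E|\Pi(\xi-\zeta)|^2\le|A-A'|^2,\qquad E|e\cdot(\xi-\zeta)|^2\ge(\mu+\mu')^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a standard Gaussian vector. The matrix $a-\mu^2e\otimes e$ is non-negative, and its compression to $e^\perp$ is the covariance of $\Pi A\mathcal N$. By sampling the $e$-component from its conditional Gaussian law, we get a centred vector $\xi_1$ with covariance $a-\mu^2e\otimes e$ and $\Pi\xi_1=\Pi A\mathcal N$. In the same way we get $\zeta_1$ with covariance $a'-\mu'^2e\otimes e$ and $\Pi\zeta_1=\Pi A'\mathcal N$. Take a standard normal variable $\mathcal N_0$ independent of $(\xi_1,\zeta_1)$, and put $\xi=\xi_1+\mu\mathcal N_0e$ and $\zeta=\zeta_1-\mu'\mathcal N_0e$.
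\end{proof}

\begin{proposition}\label{twopoint}
Assume (\textbf{P}) and put $\lambda=\lambda_\sigma\lambda_\Gamma$. Let $L\ge0$, and let $\kappa\ge0$ be continuous and integrable on $(0,\infty)$. Suppose that, for all $x,y$ with $r=|x-y|>0$,
\begin{equation}\label{struct}
2(b(x)-b(y))\cdot(x-y)+\Lambda_\Gamma^2|\sigma(x)-\sigma(y)|^2+2L_gr|\sigma(x)-\sigma(y)|\le Lr^2+2r\kappa(r).
\end{equation}
Set
\[
\Psi(t,r)=2\Phi\Big(\frac{r}{2\lambda\sqrt{\tau_L(t)}}\Big)-1,\qquad
F(r)=\int_0^r\exp\Big(\frac1{2\lambda^2}\int_s^\infty\kappa\Big)ds .
\]
If $\varphi$ is bounded and Lipschitz, every bounded continuous viscosity solution of \eqref{pde} on $[0,T]\times\R^d$ satisfies
\[
|u(T,x)-u(T,y)|\le e^{K_gT}\osc\varphi\;\Psi\big(T,F(|x-y|)\big).
\]
\end{proposition}

\begin{proof}
Replace $u$ by $e^{-K_gt}u$. This replaces $g$ by a time-dependent function that is non-increasing in its first argument and $L_g$-Lipschitz in its second.

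We have $\Psi_r\ge0$ and $\Psi_{rr}\le0$, and $\tau_L'=1-L\tau_L$ gives $\Psi_t=2\lambda^2\Psi_{rr}+\frac L2r\Psi_r$. Also $F'\ge1$, $rF'\le F$ and $2\lambda^2F''+\kappa F'=0$. Hence, for $\delta,\eps>0$, the function
\[
\psi(t,r)=\osc\varphi\;\Psi(t+\eps,F(r))+\frac{\delta}{T-t}
\]
is non-decreasing and concave in $r$, and
\begin{equation}\label{super}
\psi_t>2\lambda^2\psi_{rr}+\big(\tfrac L2r+\kappa(r)\big)\psi_r .
\end{equation}
Given $\delta$, for all small $\eps$ we have $\varphi(x)-\varphi(y)\le\psi(0,|x-y|)$, since $\varphi$ is uniformly continuous. It suffices to show that, for a suitable $N$ and every $\eta>0$,
\[
u(t,x)-u(t,y)-\psi(t,|x-y|)-\eta e^{Nt}(2+|x|^2+|y|^2)\le0\qquad(0\le t<T).
\]
Indeed, we can then let $\eta$, $\eps$, $\delta$ tend to $0$ in this order, and let $t\uparrow T$.

If this fails, the left side has a positive maximum at some $(t,x,y)$. There $0<t<T$, $r=|x-y|>0$ and $u(t,x)>u(t,y)$. Put $e=(x-y)/r$ and $H=\psi_{rr}\,e\otimes e+r^{-1}\psi_r\Pi$. For each $\varsigma>0$, the theorem on sums \cite[Theorem 8.3]{CIL} gives $\mathbf X,\mathbf Y\in\mathbb S_d$ with
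\begin{equation}\label{sums}
\mathbf X\xi\cdot\xi-\mathbf Y\zeta\cdot\zeta\le H(\xi-\zeta)\cdot(\xi-\zeta)+\varsigma(|\xi|^2+|\zeta|^2)\qquad(\xi,\zeta\in\R^d)
\end{equation}
for which the two viscosity inequalities yield
\begin{align*}
\psi_t\le{}& G(\sigma(x)\mathbf X\sigma(x))-G(\sigma(y)\mathbf Y\sigma(y))+\big((b(x)-b(y))\cdot e+L_g|\sigma(x)-\sigma(y)|\big)\psi_r\\
&+(N_0-N)\eta e^{Nt}(2+|x|^2+|y|^2).
\end{align*}
Here $N_0$ depends only on $d$ and the coefficients, and we take $N=N_0$.

Choose $\gamma\in\Gamma$ attaining $G(\sigma(x)\mathbf X\sigma(x))$. Apply Lemma \ref{coupling} with $A=\sigma(x)\gamma^{1/2}$, $A'=\sigma(y)\gamma^{1/2}$, $a=AA^*$, $a'=A'A'^*$ and $\mu=\mu'=\lambda$. Taking expectations in \eqref{sums} gives
\[
G(\sigma(x)\mathbf X\sigma(x))-G(\sigma(y)\mathbf Y\sigma(y))\le2\lambda^2\psi_{rr}+\frac{\Lambda_\Gamma^2|\sigma(x)-\sigma(y)|^2}{2r}\psi_r+O(\varsigma).
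\]
By \eqref{struct}, this contradicts \eqref{super} when $\varsigma$ is small.
\end{proof}

With $\Gamma=\{I\}$ and $\kappa=0$ this proves the last assertion of Theorem \ref{main1}, because $2\Phi(z)-1\le\sqrt{2/\pi}\,z$ and $\osc\varphi\le2\|\varphi\|_\infty$.

\subsection{Comparison with a Lipschitz Equation}

For a general $\omega$ we use a perturbation argument of the type of Cordes and Caffarelli \cite{Co,Ca}. We cannot freeze $\sigma$ at a point, because the diffusion travels a distance of order $\sqrt{dt}$ in time $t$. Instead we compare $\sigma$ with a Lipschitz coefficient that is uniformly close to it. Lipschitz approximations are also the starting point of the generalized couplings of \cite{KS}.

Mollification preserves (\textbf{P}), and the forward-backward system is stable under it. So in the rest of this section we assume that $\sigma,b,g$ are smooth, with bounded derivatives of every positive order, and that $\varphi\in C_b^\infty$. The next lemma is a known consequence of Kirszbraun's theorem; see \cite{BL}.

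\begin{lemma}\label{approx}
For each $\eps>0$ there are $\ell=\ell(\eps,\omega)$ and a smooth map $\bar\sigma$ with bounded derivatives such that $\lambda_\sigma I\le\bar\sigma\le\Lambda_\sigma I$, $\Lip(\bar\sigma)\le\ell$ and $|\sigma-\bar\sigma|\le\eps$.
\end{lemma}

\begin{proof}
Choose $r\in(0,1]$ with $5\omega(r)\le\eps$, and put $\ell=2\omega(r)/r$. By subdividing segments, we see that $\sigma$ is $\ell$-Lipschitz on a maximal $r$-separated subset of $\R^d$. Extend this restriction to $\R^d$ by Kirszbraun's theorem. Then compose with the orthogonal projection of $\mathbb S_d$ onto the closed convex set $\{\lambda_\sigma I\le A\le\Lambda_\sigma I\}$. The result is $\ell$-Lipschitz and lies within $\omega(r)+\ell r=3\omega(r)$ of $\sigma$. Mollifying at scale $r$ adds at most $2\omega(r)$.
\end{proof}

Fix $\eps\le1$, and $t_0>0$ with $(\ell^2+L_b)t_0\le1$. Let $\bar X$ solve $d\bar X=\bar\sigma(\bar X)dW+b(\bar X)dt$. Let $P_t$ and $Q_t$ be the semigroups of $X$ and $\bar X$, and put $R_t=P_t-Q_t$. These operators act on $C_b^\infty$, and $\|\cdot\|$ is the operator norm for the supremum norm. In the rest of this section, $c$ denotes constants depending \emph{only on $\lambda_\sigma$ and $\Lambda_\sigma$}.

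Start $X$ and $\bar X$ at the same point and put $\hat X=X-\bar X$. It\^o's formula gives $\frac{d}{ds}E|\hat X_s|^2\le2\eps^2+2(\ell^2+L_b)E|\hat X_s|^2$. So for $s\le t_0$,
\begin{equation}\label{hat}
E|\hat X_s|^2\le c\eps^2s,\qquad |E\hat X_s|\le L_b\int_0^sE|\hat X_r|dr\le c\eps\sqrt s\,\frac s{t_0}.
\end{equation}
In the same way, the Jacobian $J_h$ of the flow of $\bar X$ satisfies $E|J_hv|^2\le c|v|^2$ and $E|J_hv-v|^2\le c(h/t_0)|v|^2$ for $h\le t_0$. The first bound and the Bismut--Elworthy--Li formula \cite{EL},
\[
DQ_hf\cdot v=\frac1hE\Big[f(\bar X_h)\int_0^h\bar\sigma(\bar X_r)^{-1}J_rv\cdot dW_r\Big],
\]
give the first inequality below. The second follows from $DQ_hf\cdot v=E[Df(\bar X_h)\cdot J_hv]$:
\begin{equation}\label{bismut}
|DQ_hf|^2\le\frac ch\,Q_h(f^2),\qquad |DQ_hf-Q_h(Df)|\le c\sqrt{h/t_0}\,\Lip(f)\qquad(h\le t_0).
\end{equation}
Here $Q_h$ acts on vector fields componentwise.

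\begin{lemma}\label{key}
For $0<s,h\le t_0$,
\[
\|R_sQ_h\|\le c\,\eps\min\big\{(s/h)^{1/2},(s/h)^{3/4}\big\}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$. By \eqref{hat} and \eqref{bismut}, $|R_sQ_hf|\le\Lip(Q_hf)E|\hat X_s|\le c\eps\sqrt{s/h}$. It remains to treat $s\le h$. Put
\[
h'=\tfrac12\sqrt{sh},\qquad f_1=Q_{h-h'}f,\qquad K=\Lip(f_1)\le\frac c{\sqrt h},\qquad U=Q_{h'}(Df_1).
\]
Then $|U|\le K$, and $|DQ_hf-U|\le cK\sqrt{h'/t_0}$ by \eqref{bismut}. Apply the first inequality of \eqref{bismut} to each component and sum. For every $r\ge0$ this bounds the Hilbert--Schmidt norm of $DQ_rU$:
\[
|DQ_rU|^2=\sum_i|DQ_{h'}Q_r\partial_if_1|^2\le\frac c{h'}Q_{h'+r}\big(|Df_1|^2\big)\le\frac{cK^2}{h'} .
\]
In particular $\Lip(U)\le cK/\sqrt{h'}$. It\^o's formula for the martingale $Q_{s-r}U(\bar X_r)$ also gives
\[
E|U(\bar X_s)-Q_sU(x)|^2\le cK^2s/h',
\]
where $x$ is the starting point. Therefore, for $\theta\in[0,1]$,
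\[
\big\|DQ_hf(\bar X_s+\theta\hat X_s)-Q_sU(x)\big\|_{L^2}\le cK\big(\sqrt{h'/t_0}+\sqrt{s/h'}\big)\le cK(s/h)^{1/4}.
\]
Now write
\[
R_sQ_hf(x)=Q_sU(x)\cdot E\hat X_s+\int_0^1E\Big[\big(DQ_hf(\bar X_s+\theta\hat X_s)-Q_sU(x)\big)\cdot\hat X_s\Big]d\theta .
\]
By \eqref{hat}, the right side is at most $cK\eps\sqrt s\,(s/h)^{1/4}\le c\eps(s/h)^{3/4}$ in absolute value.
\end{proof}

\subsection{Proof of the Gradient Estimates}

\begin{proposition}\label{linear}
For every $C_1>\sqrt{2/\pi}/\lambda_\sigma$ there is $t_0>0$, depending only on $C_1,\omega,\lambda_\sigma,\Lambda_\sigma,L_b$, such that $\Lip(P_tf)\le C_1t^{-1/2}\|f\|_\infty$ for $t\le t_0$.
\end{proposition}

\begin{proof}
With $\eps$ and $t_0$ as above, set
\[
M=\sup_{0<s,t\le t_0}(t/s)^{5/8}\|R_sP_t\| .
\]
We first check that $M$ is finite. In this paragraph $C_*$ may depend on $d$ and on derivatives of the coefficients. The formulas of \cite{EL} give $\|P_tf\|_{C_b^2}\le C_*t^{-1}\|f\|_\infty$ for $t\le t_0$. The identity
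\[
R_sf=\frac12\int_0^sP_{s-r}\tr\big[(\sigma^2-\bar\sigma^2)D^2Q_rf\big]dr
\]
gives $\|R_sf\|_\infty\le C_*s\|f\|_{C_b^2}$. So $\|R_sP_t\|\le\min\{2,C_*s/t\}$, and $M<\infty$.

For $\theta\in[\frac12,1)$ and $t\le t_0$, put $h_k=2^{-k}\theta t$. We have
\[
Q_{h_k}P_{t-h_k}-Q_{h_{k-1}}P_{t-h_{k-1}}=Q_{h_k}R_{h_k}P_{t-2h_k},
\]
and $\|P_t-Q_{h_k}P_{t-h_k}\|=\|R_{h_k}P_{t-h_k}\|\to0$. Hence
\begin{equation}\label{tele}
P_t=Q_{\theta t}P_{(1-\theta)t}+\sum_{k\ge1}Q_{h_k}R_{h_k}P_{t-2h_k},\qquad
\|R_{h_k}P_{t-2h_k}\|\le M\Big(\frac{h_k}{(1-\theta)t}\Big)^{5/8}.
\end{equation}
Lemma \ref{key} says that $\|R_sQ_h\|\le c\eps(s/h)^{5/8}\min\{s/h,h/s\}^{1/8}$. Applying $R_s$ to \eqref{tele} with $\theta=\frac12$, we get
\[
\|R_sP_t\|\le c\eps\Big(\frac st\Big)^{5/8}\Big(1+M\sum_{k\ge1}\min\Big\{\frac s{h_k},\frac{h_k}s\Big\}^{1/8}\Big)\le c\eps(1+M)\Big(\frac st\Big)^{5/8}.
\]
Thus $M\le c\eps(1+M)$. Since $M$ is finite, $M\le c\eps$ once $\eps$ is small in terms of $\lambda_\sigma$ and $\Lambda_\sigma$.

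Return to \eqref{tele} with a general $\theta$. Estimate the first term by Proposition \ref{twopoint}, with $L_0=2L_b+\ell^2$, and the other terms by \eqref{bismut}. Since $\sum_kh_k^{1/8}\le ct^{1/8}$ and $\tau_{L_0}(\theta t)\ge\theta te^{-L_0t_0}$,
\[
\Lip(P_tf)\le\Big(\frac{\sqrt{2/\pi}\,e^{L_0t_0/2}}{\lambda_\sigma\sqrt\theta}+\frac{c\eps}{(1-\theta)^{5/8}}\Big)\frac{\|f\|_\infty}{\sqrt t}.
\]
Choose $\theta$ close to $1$, then $\eps$ small, and then $t_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Only the first assertion remains. For smooth data, $u$ is a classical solution with $Du$ bounded on $[0,T]\times\R^d$ \cite{PP}. Let $\bar u'=g(\bar u,0)$ with $\bar u(0)=0$, and put $w=u-\bar u$. Then
\[
\partial_tw=\tfrac12\tr(\sigma^2D^2w)+b\cdot Dw+\tilde g,\qquad |\tilde g|\le K_g|w|+L_g\Lambda_\sigma|Dw| .
\]
By the comparison theorem, $|w|\le A:=e^{K_gT}\|\varphi\|_\infty$ on $[0,T]\times\R^d$.

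Fix $C_1\in(\sqrt{2/\pi}/\lambda_\sigma,C)$, with $t_0$ as in Proposition \ref{linear}. For $t_1\le t_0$ put $h=T\wedge t_1$ and
\[
N=\sup_{0<t\le h}\sqrt t\,\Lip\big(w(T-h+t,\cdot)\big)<\infty .
\]
Duhamel's formula from time $T-h$ and Proposition \ref{linear} give
\[
N\le C_1\big(A+2K_gt_1A+\pi L_g\Lambda_\sigma\sqrt{t_1}\,N\big).
\]
So $N\le CA$ if $t_1$ is small in terms of the listed constants. With $L=1/t_1$ we have $\tau_L(T)\le h$, and \eqref{est1} follows.
\end{proof}

\section{Gradient Estimates for Nonlinear Semigroups}

Now let $u(T,x)=\mathbb E[\varphi(X^x_T)]$ be the nonlinear semigroup of Section 2.

\medskip
Hypothesis (\textbf{G}).

(i), (ii) $\sigma$ and $b$ satisfy (i) and (ii) of Hypothesis (\textbf{P});

(iii) $\lambda_\Gamma^2I\le\gamma\le\Lambda_\Gamma^2I$ for all $\gamma\in\Gamma$, where $0<\lambda_\Gamma\le\Lambda_\Gamma$.

\medskip
Fix $\omega,L_b,\lambda_\sigma,\Lambda_\sigma,\lambda_\Gamma,\Lambda_\Gamma$, and define
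\[
\cM(T,r)=\sup|u(T,x)-u(T,y)| .
\]
The supremum is over all dimensions $d$, all $(\sigma,b,\Gamma)$ satisfying (\textbf{G}), all continuous $\varphi:\R^d\to[0,1]$, and all $x,y$ with $|x-y|=r$. Thus $\cM$ is the smallest function for which the estimate $|u(T,x)-u(T,y)|\le\osc\varphi\;\cM(T,|x-y|)$ follows from (\textbf{G}).

\begin{theorem}\label{main2}
Let $\lambda_\sigma<\Lambda_\sigma$ and $T>0$.

(a) If $\omega(r)=L_\sigma r$ and $L=2L_b+\Lambda_\Gamma^2L_\sigma^2$, then for every $r>0$
\begin{equation}\label{exact}
\cM(T,r)=2\Phi\Big(\frac{r}{2\lambda_\sigma\lambda_\Gamma\sqrt{\tau_L(T)}}\Big)-1 .
\end{equation}
In particular, under (\textbf{G}),
\[
|u(T,x)-u(T,y)|\le\frac{\sqrt{2/\pi}}{\lambda_\sigma\lambda_\Gamma}\,\frac{\|\varphi\|_\infty}{\sqrt{(1-e^{-LT})/L}}\,|x-y| ,
\]
and for no $T$ and no values of the parameters can the factor in front of $\|\varphi\|_\infty|x-y|$ be decreased.

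(b) For an arbitrary modulus $\omega$,
\[
\sup_{r>0}\frac{\cM(T,r)}r<\infty\quad\Longleftrightarrow\quad\lambda_\Gamma=\Lambda_\Gamma\ \text{ or }\ \int_0^1\frac{\omega(r)^2}r\,dr<\infty .
\]
When both conditions on the right fail, the supremum is infinite already for equations with $b=0$.
\end{theorem}

If $\lambda_\sigma=\Lambda_\sigma$, then $\sigma$ is constant and \eqref{exact} holds with $L_\sigma=0$. The sufficiency of \eqref{dini} in (b) is due to \cite{PW,PoP}. The examples that prove the lower bounds have dimensions tending to infinity, and we make no claim of optimality in a fixed dimension.

\begin{remark}\rm
Let $\Gamma$ be the whole interval $\{\lambda_\Gamma^2I\le\gamma\le\Lambda_\Gamma^2I\}$. Then Proposition \ref{twopoint}, and so the upper bound in (a), holds with $\lambda_\sigma(\lambda_\Gamma+\Lambda_\Gamma)/2$ in place of $\lambda_\sigma\lambda_\Gamma$, even if $\lambda_\Gamma=0$. Indeed, in its proof put $\nu=\sigma(y)^{-1}e/|\sigma(y)^{-1}e|$ and
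\[
\gamma'=(I-\nu\otimes\nu)\gamma(I-\nu\otimes\nu)+\Lambda_\Gamma^2\nu\otimes\nu\in\Gamma .
\]
Since $\Pi\sigma(y)\nu=0$, Lemma \ref{coupling} applies with $a'=\sigma(y)\gamma'\sigma(y)$, $\mu=\lambda_\sigma\lambda_\Gamma$ and $\mu'=\lambda_\sigma\Lambda_\Gamma$.
\end{remark}

The idea behind the lower bounds is that the curvature of the level sets of $u$ converts a variation of $\sigma$ into a drift. We show that, in high dimension, (\textbf{G}) can imitate certain one-dimensional diffusions with an expanding drift. From now on we fix
\[
\sigma_*\in(\lambda_\sigma,\Lambda_\sigma),\qquad \theta\in(0,1),\qquad \beta\in[0,\theta L_b],
\]
and we assume that $\omega\not\equiv0$.

\subsection{A One-dimensional Model}

Let $\fb\in C^\infty([0,T]\times\R)$ have bounded $\xi$-derivatives of every positive order. Let $\phi:\R\to[0,1]$ be smooth and monotone, with $\phi'$ compactly supported. Consider
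\begin{equation}\label{model}
d\xi_t=\sigma_*\lambda_\Gamma\,dW_t+\fb(t,\xi_t)dt,\qquad v(t,\xi)=E[\phi(\xi_T)\mid\xi_t=\xi].
\end{equation}
Differentiating the flow, we get
\begin{equation}\label{flow}
v_\xi(t,\xi)=E\Big[\phi'(\xi_T)\exp\int_t^T\fb_\xi(s,\xi_s)ds\ \Big|\ \xi_t=\xi\Big].
\end{equation}

\begin{lemma}\label{test}
Given $\delta,A_0>0$, there are $A>A_0$ and a smooth function $w(t,\xi)$, monotone in $\xi$ in the same direction as $\phi$, such that $w(T,\cdot)=\phi$, $w=v$ for $|\xi|\le A_0$, $w_\xi=0$ for $|\xi|\ge A$, and
\[
\big|w_t+\tfrac12\sigma_*^2\lambda_\Gamma^2w_{\xi\xi}+\fb w_\xi\big|\le\delta,\qquad w_{\xi\xi}^2\le c|w_\xi|
\]
for some constant $c$.
\end{lemma}

\begin{proof}
The noise is additive, so the derivatives of the flow are bounded. Hence $|v_\xi|+|v_{\xi\xi}|$ is at most a constant times $P(\xi_T\in\operatorname{supp}\phi'\mid\xi_t=\xi)$. This probability is $O(|\xi|^{-2})$ uniformly in $t$, since Gronwall's lemma gives $|\xi_t|\le c(1+|\xi_T|+\sup_{[0,T]}|W|)$. The backward equation then gives $v_t=O(|\xi|^{-1})$.

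Let $\chi$ be smooth, odd and non-decreasing, with $\chi(\xi)=\xi$ on $[-\frac12,\frac12]$ and $\chi'=0$ outside $[-1,1]$. Put $w(t,\xi)=v(t,A\chi(\xi/A))$. The error in the equation vanishes for $|\xi|\le A/2$ and is $O(1/A)$ elsewhere, so we take $A$ large. The last inequality holds because $w_\xi$ has a fixed sign and a bounded second derivative.
\end{proof}

We write $[\xi]_A=\max\{-A,\min\{\xi,A\}\}$.

\subsection{Construction of a Controlled Drift}

In \eqref{rep} only the covariance is controlled. The next lemma shows that extra coordinates let us control the drift as well. We may take this drift as large as we like, at no cost in $\omega$ or $L_b$.

\begin{lemma}\label{emul}
Let $\lambda_\Gamma<\Lambda_\Gamma$. Let $\mathcal A\subset\mathbb S_n\times\R^n$ be a compact convex set of pairs $(\gamma,\alpha)$ with $\lambda_\Gamma^2I\le\gamma\le\Lambda_\Gamma^2I$ and $|\alpha|\le1$. Let $h:[0,T]\to\R$, $\varphi_0:\R^n\to[0,1]$ and $S:[0,T]\times\R^n\to[\lambda_\sigma,\Lambda_\sigma]$ be Lipschitz, with
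\[
\sqrt n\,|S(t,y)-S(t,y')|\le\theta\omega(|y-y'|).
\]
Let $V(y)$ be the supremum of $E\varphi_0(Y_T)$ over $\mathcal A$-valued controls, where
\begin{equation}\label{Y}
dY_t=S(t,Y_t)\gamma_t^{1/2}dW_t+\big(\beta Y_t+h(t)\alpha_t\big)dt,\qquad Y_0=y .
\end{equation}
Then $|V(y)-V(y')|\le\cM(T,|y-y'|)$. If $\beta=0$, only equations with $b=0$ are needed for this.
\end{lemma}

\begin{proof}
Put $\gamma_\pm=(\Lambda_\Gamma^2\pm\lambda_\Gamma^2)/2$. Choose $\eps>0$ with $\lambda_\sigma^2\le\sigma_*^2+\eps h\le\Lambda_\sigma^2$. For a large integer $N$ we use coordinates $(x,z)$ with $x\in\R^n$ and $z=(z_0,\dots,z_{2n})$. Here $z_j\in\R^{N_j}$, with $N_0=N^2$ and $N_j=N$ for $j\ge1$. The constants in $O(\cdot)$ do not depend on $N$ or on the control.

Let $\Gamma$ consist of the block diagonal matrices $\diag(\gamma,\gamma_0I_{N_0},\dots,\gamma_{2n}I_{N_{2n}})$, where
\[
(\gamma,\alpha)\in\mathcal A,\qquad \gamma_0=\gamma_+,\qquad \gamma_i=\gamma_{n+i}=\gamma_++\gamma_-\alpha^i\quad(1\le i\le n).
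\]
This set is an injective affine image of $\mathcal A$, and it satisfies (iii). Define a clock $\vartheta(z)$ and a shift $\zeta(z)\in\R^n$ by
\begin{gather*}
p_j(z)=\frac{|z_j|^2}{N_j}\wedge\Lambda_\sigma^2\Lambda_\Gamma^2T,\qquad
\vartheta=\frac{p_0}{\sigma_*^2\gamma_+}\wedge T,\\
\zeta^i=\frac1{\gamma_-}\Big(\frac{p_i-p_{n+i}}\eps-\gamma_+\int_0^{\vartheta}h(s)ds\Big).
\end{gather*}
Put $s_0=s_{n+i}=\sigma_*$ and $s_i=\sqrt{\sigma_*^2+\eps h(\vartheta)}$ for $1\le i\le n$, and set
\begin{gather*}
\sigma(x,z)=\diag\big(S(\vartheta,x+\zeta)I_n,\ s_0I_{N_0},\dots,s_{2n}I_{N_{2n}}\big),\\
b(x,z)=\big(\beta(x+\zeta),0\big),\qquad \varphi(x,z)=\varphi_0(x+\zeta).
\end{gather*}

We have $\Lip(p_j)=O(N_j^{-1/2})$. So $\Lip(\vartheta)=O(N^{-1})$ and $\Lip(\zeta)=O(N^{-1/2})$. The blocks $s_iI_N$ have Hilbert--Schmidt Lipschitz constant $O(N^{-1/2})$. At points a distance $r\le1$ apart, the values of $\sigma$ therefore differ by at most
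\[
\theta\omega\big((1+O(N^{-1/2}))r\big)+O(N^{-1/2})r .
\]
For large $N$ this is at most $\omega(r)$, because $\theta<1$ and $\omega(r)\ge r\omega(1)$. Likewise $\Lip(b)\le L_b$. So (\textbf{G}) holds.

Fix a control, and let $(X,Z)$ be the process in \eqref{rep} started at $(y,0)$. The process $|Z^j_t|^2/N_j-\int_0^ts_j^2\gamma_j\,ds$ is a martingale with second moment $O(1/N_j)$. The integral does not exceed the truncation level in $p_j$. So the following hold up to errors that are $O(N^{-1/2})$ in $L^2$, uniformly in $t\le T$:
\begin{gather*}
\vartheta(Z_t)\approx t,\qquad (p_i-p_{n+i})(Z_t)\approx\eps\int_0^th(s)(\gamma_++\gamma_-\alpha^i_s)ds,\\
\zeta(Z_t)\approx\int_0^th(s)\alpha_sds .
\end{gather*}
Thus $X+\zeta(Z)$ satisfies the integral form of \eqref{Y} up to an error of the same size. By Gronwall's lemma, $X_T+\zeta(Z_T)-Y_T=O(N^{-1/2})$ in $L^2$. Hence $u(T,(y,0))\to V(y)$ as $N\to\infty$, for every $y$.
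\end{proof}

\subsection{Radial Examples}

\begin{proposition}\label{radial}
Let $\lambda_\Gamma<\Lambda_\Gamma$. Let $k:[0,T]\to(0,\infty)$ and $f:[0,T]\times\R\to\R$ be smooth. Suppose that the $\xi$-derivatives of $f$ of positive order are bounded, that $|f(t,\xi)-f(t,\xi')|\le\theta\omega(|\xi-\xi'|)$, and that
\[
m:=\beta+\frac{k^2}2+\frac{k'}k
\]
does not vanish on $[0,T]$. Then the function $v$ of \eqref{model}, with
\[
\fb(t,\xi)=\Lambda_\Gamma k(t)f(t,\xi)+\big(\beta-\tfrac12k(t)^2\big)\xi,
\]
satisfies $|v(0,\xi)-v(0,\xi')|\le\cM(T,|\xi-\xi'|)$ for all $\xi,\xi'$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $1-\phi$ if necessary, we may assume that $m\phi'\le0$. Take $w$ and $A$ from Lemma \ref{test}, with $A_0>|\xi|+|\xi'|$. Then $mw_\xi\le0$. For large $n$, apply Lemma \ref{emul} with
\begin{gather*}
R(t)=\frac{\sigma_*\Lambda_\Gamma\sqrt n}{k(t)},\qquad h=-mR,\qquad \varphi_0(y)=\phi(|y|-R(T)),\\
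S(t,y)=\sigma_*+\frac1{\sqrt n}f\big(t,[\,|y|-R(t)]_A\big),
\end{gather*}
and with $\mathcal A$ the convex hull of the pairs
\[
(\gamma(e),e),\qquad \gamma(e)=\Lambda_\Gamma^2I-(\Lambda_\Gamma^2-\lambda_\Gamma^2)\,e\otimes e,\qquad |e|\le1 .
\]
In this proof the constants in $O(\cdot)$ do not depend on $n$ or on the control. For $(\gamma,\alpha)\in\mathcal A$ and a unit vector $\nu$, put $\Delta=1-\alpha\cdot\nu\in[0,2]$. Then
\begin{equation}\label{force}
0\le\gamma\nu\cdot\nu-\lambda_\Gamma^2\le2\Lambda_\Gamma^2\Delta,\qquad \tr\gamma-\gamma\nu\cdot\nu=n\Lambda_\Gamma^2+O(1).
\end{equation}
It is enough to check this on the pairs $(\gamma(e),e)$, where it follows from $1-(e\cdot\nu)^2\le2(1-e\cdot\nu)$.

Put $\rho_t=|Y_t|-R(t)$ and $\nu=Y_t/|Y_t|$. For large $n$ we have $R>A+1$, so $w(t,|y|-R(t))$ is smooth in $(t,y)$. While $|\rho_t|\le A$, the quadratic variation of $\rho$ has rate
\[
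S^2\gamma\nu\cdot\nu=\sigma_*^2\lambda_\Gamma^2+O(\Delta)+O(n^{-1/2}).
\]
Since $n\sigma_*^2\Lambda_\Gamma^2=k^2R^2$, expanding $S^2$ and $1/(R+\rho)$ gives
\[
\frac{S^2(\tr\gamma-\gamma\nu\cdot\nu)}{2(R+\rho)}=\frac{k^2R}2+\Lambda_\Gamma kf(t,\rho)-\frac{k^2\rho}2+O(n^{-1/2}).
\]
The drift of $\rho$ is this quantity plus $\beta(R+\rho)-mR(1-\Delta)-R'$. As $R'=-Rk'/k$, the definition of $m$ shows that the drift equals
\[
\fb(t,\rho)+mR\Delta+O(n^{-1/2}).
\]
So the drift of $w(t,\rho_t)$ is
\begin{equation}\label{drift}
\mathcal E_t+\Delta\big(O(|w_{\xi\xi}|)-|m|R|w_\xi|\big)+O(n^{-1/2}),\qquad |\mathcal E_t|\le\delta .
\end{equation}
This is also true when $|\rho_t|>A$, where $w_\xi=w_{\xi\xi}=0$.

Because $|w_{\xi\xi}|\le c|w_\xi|^{1/2}$ and $|m|$ is bounded below, the middle term of \eqref{drift} is bounded above by $O(1/R)=O(n^{-1/2})$, for every control. On the other hand, the feedback control $(\gamma(e),e)$ with $e=Y/\max\{|Y|,1\}$ turns \eqref{Y} into a Lipschitz SDE, and it makes $\Delta=0$ whenever $|\rho_t|\le A$. Consequently
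\[
|V(y)-w(0,|y|-R(0))|\le\delta T+O(n^{-1/2}).
\]
Take $y=(R(0)+\xi)e_1$ and $y'=(R(0)+\xi')e_1$ in Lemma \ref{emul}. Then let $n\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Linear Examples}

When $\lambda_\Gamma=\Lambda_\Gamma$ there is no control, and we use periodic level sets in place of spheres.

\begin{proposition}\label{periodic}
Let $\lambda_\Gamma=\Lambda_\Gamma=1$ and $\omega(r)=L_\sigma r$, and put $\ell=\theta L_\sigma>0$. Then the function $v$ of \eqref{model}, with $\fb(\xi)=(\beta+\ell^2/2)\xi$, satisfies $|v(0,r/2)-v(0,-r/2)|\le\cM(T,r)$.
\end{proposition}

\begin{proof}
Take $w$ and $A$ from Lemma \ref{test}, with $A_0>r$. Put $a=\ell/\sigma_*$. For even $n$, define on $\R^n$
\begin{gather*}
\rho(x)=\frac1a\sqrt{\frac2n}\sum_i\sin ax_i,\qquad q=|D\rho|^2=1+\frac1n\sum_i\cos2ax_i,\\
H=\frac{D^2\rho}a=-\sqrt{\frac2n}\diag(\sin ax_i).
\end{gather*}
Then $0\le q\le2$, $|H|^2=2-q$ and $\tr H=-a\rho$. The operator norm of $H$ and the Lipschitz constants of $H$, $D\rho$ and $q$ are all $O(n^{-1/2})$. Set
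\[
\sigma=\sigma_*I+\ell[\rho]_AH,\qquad b=\beta[\rho]_A\frac{D\rho}{\max\{1,q\}},\qquad \varphi=\phi(\rho).
\]
Since $|D\rho|\,|H|=\sqrt{q(2-q)}\le1$, we have $\Lip(\sigma)\le\ell+O(n^{-1/2})$. Similarly $\Lip(b)\le\beta(1+O(n^{-1/2}))$. So (\textbf{G}) holds for large $n$.

Let $\mathcal L=\frac12\tr(\sigma^2D^2)+b\cdot D$. Direct computation gives
\begin{align*}
\mathcal L\rho&=-\tfrac12\ell^2\rho+\ell^2[\rho]_A(2-q)+\beta[\rho]_A\min\{q,1\}+O(n^{-1/2}),\\
|\sigma D\rho|^2&=\sigma_*^2q+O(n^{-1/2}),\\
\mathcal Lq&=-2\ell^2(q-1)+O(n^{-1/2}).
\end{align*}
Let $x^0$ have half of its coordinates equal to $\pi/(4a)$ and half equal to $-\pi/(4a)$. Then $\rho(x^0)=0$ and $q(x^0)=1$. The points $x^\pm=x^0\pm\frac r2D\rho(x^0)$ are a distance $r$ apart, and they satisfy $\rho(x^\pm)=\pm r/2+O(n^{-1/2})$ and $q(x^\pm)=1+O(n^{-1/2})$.

Start $X$ at $x^\pm$. The formula for $\mathcal Lq$ and the bound $|Dq|=O(n^{-1/2})$ give $E|q(X_t)-1|=O(n^{-1/2})$, uniformly in $t\le T$. It\^o's formula for $w(t,\rho(X_t))$ now yields
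\[
|u(T,x^\pm)-v(0,\pm r/2)|\le\delta T+O(n^{-1/2}).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of the Optimal Estimates}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
The inequality $\le$ in \eqref{exact} is Proposition \ref{twopoint} with $g=0$ and $\kappa=0$.

For the reverse inequality, consider $d\xi=\lambda\,dW+\frac12L\xi\,dt$ with any $\lambda>0$ and $L\ge0$. Then
\begin{equation}\label{OU}
P(\xi_T>0\mid\xi_0=r/2)-P(\xi_T>0\mid\xi_0=-r/2)=2\Phi\Big(\frac r{2\lambda\sqrt{\tau_L(T)}}\Big)-1 .
\end{equation}
If $L_\sigma=0$, this process with $\lambda=\lambda_\sigma\lambda_\Gamma$ and $L=2L_b$ satisfies (\textbf{G}), and we are done.

Let $L_\sigma>0$. Put $\beta=\theta L_b$ and $L'=2\beta+\theta^2\Lambda_\Gamma^2L_\sigma^2$. If $\lambda_\Gamma<\Lambda_\Gamma$, apply Proposition \ref{radial} with $f=\theta L_\sigma\xi$ and $k=\theta\Lambda_\Gamma L_\sigma$, for which $m>0$. If $\lambda_\Gamma=\Lambda_\Gamma$, absorb $\lambda_\Gamma$ into $\sigma$ and apply Proposition \ref{periodic}. In both cases $\fb=\frac12L'\xi$. Letting $\phi$ tend to $1_{(0,\infty)}$, we find that $\cM(T,r)$ is at least the quantity \eqref{OU} with $\sigma_*\lambda_\Gamma$ and $L'$ in place of $\lambda$ and $L$. Now let $\theta\uparrow1$ and $\sigma_*\downarrow\lambda_\sigma$.

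The last assertion follows on replacing $\varphi$ by $2\varphi-1$ and letting $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
If $\lambda_\Gamma=\Lambda_\Gamma$, apply Theorem \ref{main1} to $\lambda_\Gamma\sigma$ with $g=0$.

Suppose that \eqref{dini} holds. For $|x-y|\ge1$ we have $|\sigma(x)-\sigma(y)|\le2\omega(1)|x-y|$. So \eqref{struct} holds with $L=2L_b+4\Lambda_\Gamma^2\omega(1)^2$ and any continuous integrable $\kappa\ge0$ that equals $\Lambda_\Gamma^2\omega(r)^2/(2r)$ on $(0,1]$. Since $F(r)\le F'(0)r$, Proposition \ref{twopoint} gives the claim.

Finally, let $\lambda_\Gamma<\Lambda_\Gamma$ and suppose that \eqref{dini} fails. Averaging $\omega(ar)$ over $a\in(\frac12,1)$ against a smooth compactly supported density gives a modulus between $\omega/2$ and $\omega$. So we may assume that $\omega$ is smooth on $(0,\infty)$.

Take $\beta=0$, $\theta=\frac12$ and $\bar\omega=\omega(\sqrt{T+1})$. For $0<\eps\le1/\bar\omega$ and $0<\eta<\min\{1,T\}$, put
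\[
r_t=\sqrt{t+\eta},\qquad f(t,\xi)=\frac{\omega(r_t)}4\tanh\frac\xi{r_t},\qquad
\frac1{k(t)^2}=2r_t^2+\frac{r_t^2}{\eps^2\omega(r_t)^2}.
\]
By concavity,
\[
|f(t,\xi)-f(t,\xi')|\le\tfrac12\omega(r_t)\min\{|\xi-\xi'|/r_t,1\}\le\tfrac12\omega(|\xi-\xi'|).
\]
Since $r/\omega(r)$ is non-decreasing, $(k^{-2})'\ge2$. This means $k'/k\le-k^2$, so $m<0$. Proposition \ref{radial} therefore applies, and it gives
\begin{equation}\label{slope}
\sup_{r>0}\frac{\cM(T,r)}r\ge|v_\xi(0,0)| .
\end{equation}
Note also that
\[
\frac{\eps\omega(r_t)}{2r_t}\le k(t)\le\frac{\eps\omega(r_t)}{r_t}\le\frac1{\sqrt t}.
\]

Start \eqref{model} at $\xi_0=0$. Its drift is the sum of the damping $-k^2\xi/2$ and a term bounded by $\Lambda_\Gamma\bar\omega/(4\sqrt t)$. By variation of constants, $\|\xi_t\|_{L^2}\le\frac12K\sqrt t$ with $K=2\Lambda_\Gamma(\Lambda_\sigma+\bar\omega)$, a constant independent of $\eps$ and $\eta$. So the events $E_t=\{|\xi_t|\le K\sqrt t\}$ satisfy $P(E_t)\ge\frac34$, and hence $P(E_t\mid E_T)\ge\frac12$.

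We have $f_\xi\ge0$ everywhere, and $f_\xi(t,\xi_t)\ge\omega(r_t)/(4r_t\cosh^2K)$ on $E_t$. It follows that
\[
E[\fb_\xi(t,\xi_t)\mid E_T]\ge\Big(\frac{\eps\Lambda_\Gamma}{16\cosh^2K}-\frac{\eps^2}2\Big)\frac{\omega(r_t)^2}{r_t^2}=:c_0\frac{\omega(r_t)^2}{r_t^2}.
\]
Fix $\eps$ so small that $c_0>0$. Fix a non-decreasing $\phi$ with $\phi'\ge c_1>0$ on $[-K\sqrt T,K\sqrt T]$. By \eqref{flow} and Jensen's inequality under $P(\cdot\mid E_T)$,
\[
v_\xi(0,0)\ge\frac34c_1\exp\Big(c_0\int_0^T\frac{\omega(r_t)^2}{r_t^2}dt\Big)\ge\frac34c_1\exp\Big(2c_0\int_{\sqrt\eta}^{\sqrt T}\frac{\omega(r)^2}r\,dr\Big).
\]
The right side tends to infinity as $\eta\to0$, so the supremum in \eqref{slope} is infinite. Since $\beta=0$, all the equations used have $b=0$.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
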